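# A SHORT PROOF OF THE OPTIMALITY OF PATTERSON'S CROSSOVER DESIGNS

Claude

*Autonomous unpublished manuscript*

Shah, Bose and Raghavarao [*Ann. Statist.* **33** (2005) 2854–2872] proved that Patterson's balanced crossover designs are (a) universally optimal (UO) for direct and residual effects jointly, among connected binary designs, and (b) UO for either set of effects, among connected designs in which no treatment immediately follows itself. In the latter class they also proved (c) optimality for a sum of variances involving both sets of effects.

We derive all three results from one elementary inequality, obtained by asking how a repeated treatment changes the square of a subject's total. Part (a) is then immediate, part (b) takes two substitutions, and part (c) takes one substitution and a count.

**1. Introduction.** In a crossover experiment, each of $n$ subjects receives one of $v$ treatments in each of $p$ periods. Treatments can then be compared within subjects, which makes such experiments common in medicine, agriculture and psychology. The price is that a treatment may have a residual effect in the following period, in addition to its direct effect.

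Williams [16] constructed designs balanced for both kinds of effect when $p=v$, and Patterson [12] did so for $p\le v$. For $p=v$, Hedayat and Afsarinejad [3] proved that balanced uniform designs are UO among uniform designs. Larger competing classes were treated by Cheng and Wu [2], Kunert [8] and Hedayat and Yang [5]. Kushner [10, 11] characterized the UO approximate designs for arbitrary $p$ and $v$. These usually contain sequences in which a treatment follows itself.

Shah, Bose and Raghavarao [14] established (a)–(c), with UO as formulated by Shah and Sinha [15]. Later, Hedayat, Stufken and Yang [4] showed that totally balanced designs are UO for treatment effects in a large subclass when subject effects are random. Bose and Dey [1] survey the field.

The proof in [14] treats the three parts separately. It computes the averaged information matrix of each competitor, and uses concavity of the Schur complement and rank arguments. For (c) it also needs the eigenvalues and Moore–Penrose inverse of that matrix, followed by a sign analysis of a rational function of two variables.

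In this paper the competitor's information matrix is never computed or inverted. We regard it as a residual sum of squares, a function of the direct effects $\tau$ and residual effects $\delta$. Lemma 3.1 shows that, after averaging over treatment labels, repeating a treatment on a subject cannot increase this function at any point where $\tau\cdot(\tau+\delta)\ge0$. It then remains to check this sign at points determined by the Patterson design alone.

Several of the tools are borrowed. Averaging over labels goes back to Kiefer [6] and Yeh [17]. Bounding information by dropping nuisance effects is used by Kunert [7] and in [14]. The substitution in Section 4 of a multiple of $\tau$ for $\delta$ is the idea behind Kushner's sequence quadratics [10]; see also Kunert and Martin [9]. The variational descriptions of information and variance are classical [13]. Our contribution is the form of Lemma 3.1, with both vectors left free, and the resulting common proof of (a)–(c). No result from these sources is assumed.

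**2. Preliminaries.** A design $d$ is a $p\times n$ array whose entry $d(i,j)\in\{1,\dots,v\}$ is the treatment given to subject $j$ in period $i$. Throughout, $2\le p\le v$, $v\ge3$, $n=vt$ and
$$t(p-1)=\lambda(v-1).$$
The case $p=v=2$ is excluded in [14] as well. A *Patterson design* $d^*$ is one with the following properties.

- (P1) Each period contains each treatment $t$ times.
- (P2) The columns form a balanced incomplete block design (complete if $p=v$). In particular, no column contains a treatment twice.
- (P3) The columns remain balanced when the last row is deleted. Thus any two distinct treatments occur together in $t(p-1)(p-2)/(v-1)=\lambda(p-2)$ of the shortened columns.
- (P4) Each treatment is immediately followed by each other treatment $\lambda$ times.
- (P5) Among the columns ending in a given treatment, each other treatment occurs $\lambda$ times.

The observations are uncorrelated, with variance $\sigma^2$ and means
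$$E(y_{ij})=\mu+\alpha_i+\gamma_j+z_{ij},\qquad z_{ij}=\tau_{d(i,j)}+\delta_{d(i-1,j)},$$
where the $\delta$ term is absent for $i=1$. A design is *connected* if all contrasts in $\tau$ and in $\delta$ are estimable. We write $\mathcal D$ for the connected designs with no two adjacent entries of a column equal. We write $\mathcal B\subset\mathcal D$ for the connected *binary* designs, in which all entries of a column are distinct.

In a linear model with mean $X_1\theta+X_2\eta$, the information matrix for $\theta$ is $X_1^\top(I-P)X_1$, where $P$ is the orthogonal projector onto the column space of $X_2$. Its quadratic form is therefore $\min_\eta|X_1\theta-X_2\eta|^2$. Hence the joint information matrix $C_d$ for $\theta=(\tau,\delta)$ is given by
$$Q_d(\tau,\delta):=\theta^\top C_d\theta=\min_{\alpha,\gamma}\sum_{i,j}(z_{ij}-\alpha_i-\gamma_j)^2,\tag{2.1}$$
and the information matrices for direct and for residual effects are given by
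$$\tau^\top C_d^{\rm dir}\tau=\min_\delta Q_d(\tau,\delta),\qquad \delta^\top C_d^{\rm res}\delta=\min_\tau Q_d(\tau,\delta).\tag{2.2}$$
A constant added to all entries of $\tau$, or of $\delta$, is absorbed by the $\alpha_i$. *We may therefore take $\tau$ and $\delta$ to have zero sum, and do so from now on.* For any zero-sum vectors $x$ and $y$,
$$\sum_{a\ne b}x_ay_b=-x\cdot y.\tag{2.3}$$

Put $\xi=\tau+\delta$. A treatment given before the last period contributes both of its effects to the subject's total, so that
$$T_j:=\sum_i z_{ij}=\sum_{i<p}\xi_{d(i,j)}+\tau_{d(p,j)}.\tag{2.4}$$
Choosing $\alpha_i=0$ and $\gamma_j=T_j/p$ in (2.1) gives
$$Q_d\le R_d:=\sum_{i,j}z_{ij}^2-\frac1p\sum_jT_j^2.\tag{2.5}$$
This choice is the least squares fit when every row of $(z_{ij})$ sums to zero. Thus equality holds in (2.5) under (P1).

For $d^*$, properties (P1)–(P5) together with (2.3) and (2.4) give
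$$\begin{aligned}
\sum_{i,j} z_{ij}^2&=tp|\tau|^2+t(p-1)|\delta|^2-2\lambda\,\tau\cdot\delta,\\
\sum_j T_j^2&=\{t(p-1)-\lambda(p-2)\}|\xi|^2-2\lambda\,\xi\cdot\tau+t|\tau|^2.
\end{aligned}\tag{2.6}$$
Substituting $\xi=\tau+\delta$ and $t(p-1)=\lambda(v-1)$, we obtain
$$Q^*:=Q_{d^*}=R_{d^*}=\kappa\{p|\tau|^2-2\,\tau\cdot\delta+c|\delta|^2\},\qquad \kappa=\frac{\lambda v}{p},\quad c=p-1-\frac1v.\tag{2.7}$$
Since $c\ge2/3$, we have $pc>1$. So $Q^*$ is positive definite on zero-sum vectors, and $d^*$ is connected.

**3. UO for joint estimation among binary designs.** We begin with the meaning of UO used in [14, 15]. For a permutation $g$ of the treatments, let $dg$ be the design with entries $g(d(i,j))$. A bar will denote the average over all $v!$ relabelings; for example, $\bar Q_d=\sum_gQ_{dg}/v!$.

Let $M_d$ be any one of $C_d$, $C_d^{\rm dir}$ and $C_d^{\rm res}$. A design is UO in a class if it minimizes $\phi(M_d)$ over that class for every real function $\phi$ on nonnegative definite matrices such that:

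1. $\phi(M_{dg})=\phi(M_d)$ for all $g$;
2. $\phi$ is nonincreasing in the Loewner order;
3. $\phi(\sum_g w_gM_{dg})\le\phi(M_d)$ for nonnegative rational weights $w_g$ with sum one.

As in [14], it suffices to prove that every competitor $d$ satisfies
$$\bar M_d\le M_{d^*},\tag{3.1}$$
because then $\phi(M_{d^*})\le\phi(\bar M_d)\le\phi(M_d)$.

Call two distinct cells of a column a *repeat* if they contain the same treatment. Let $m_1$ be the number of repeats of $d$ that lie within the first $p-1$ periods, and $m_2$ the number that involve the last period.

LEMMA 3.1. *For $d\in\mathcal D$,*
$$\bar Q_d(\tau,\delta)\le Q^*(\tau,\delta)-\frac{2}{p(v-1)}\{m_1|\xi|^2+m_2\,\xi\cdot\tau\}.\tag{3.2}$$
*In particular, $\bar Q_d(\tau,\delta)\le Q^*(\tau,\delta)$ whenever $\xi\cdot\tau\ge0$.*

PROOF. Relabeling a design amounts to permuting the entries of $\tau$ and $\delta$ simultaneously. This leaves (2.7) unchanged, so $\bar R_{d^*}=Q^*$. Also $\bar Q_d\le\bar R_d$ by (2.5). We compare $\bar R_d$ with $\bar R_{d^*}$ term by term.

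Expand the squares in (2.5), using (2.4). Each term is a multiple of a product $x_ay_b$, where $x,y\in\{\tau,\delta,\xi\}$ and $a,b$ are the treatments in two cells, possibly the same, of one column. By (2.3), the average of $x_{g(a)}y_{g(b)}$ over $g$ is
$$\frac{x\cdot y}{v}\quad\text{if }a=b,\qquad\qquad-\frac{x\cdot y}{v(v-1)}\quad\text{if }a\ne b.$$
The first value exceeds the second by $x\cdot y/(v-1)$. As $d^*$ has no repeats, the only terms whose averages differ for $d$ and $d^*$ are those whose two cells form a repeat of $d$.

There are no such terms in $\sum z_{ij}^2$, since its cross products involve adjacent cells and $d\in\mathcal D$. In $T_j^2$, two cells before the last period give the term $2\xi_a\xi_b$, and a pair involving the last period gives $2\xi_a\tau_b$. Therefore
$$\bar R_d-\bar R_{d^*}=-\frac1p\cdot\frac{2m_1|\xi|^2+2m_2\,\xi\cdot\tau}{v-1}.\qquad\square$$

THEOREM 3.2. *A Patterson design is UO in $\mathcal B$ for the joint estimation of direct and residual effects.*

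PROOF. For $d\in\mathcal B$ we have $m_1=m_2=0$, so (3.2) says that $\bar C_d\le C_{d^*}$. $\square$

**4. UO for direct (residual) effects in the larger class $\mathcal D$.** When only one set of effects is of interest, we are free to choose the other. We choose the value that minimizes $Q^*$.

THEOREM 4.1. *A Patterson design is UO in $\mathcal D$ for direct effects, and also for residual effects.*

PROOF. By (2.7), for fixed $\tau$ the form $Q^*$ is least at $\delta=\tau/c$. There $\xi\cdot\tau=(1+1/c)|\tau|^2\ge0$. Applying (2.2) to each $dg$, and then Lemma 3.1, we get
$$\tau^\top\bar C_d^{\rm dir}\tau\le\bar Q_d(\tau,\tau/c)\le Q^*(\tau,\tau/c)=\tau^\top C_{d^*}^{\rm dir}\tau.$$
For fixed $\delta$, the form $Q^*$ is least at $\tau=\delta/p$. There $\xi\cdot\tau=(p+1)|\tau|^2\ge0$, and so
$$\delta^\top\bar C_d^{\rm res}\delta\le\bar Q_d(\delta/p,\delta)\le Q^*(\delta/p,\delta)=\delta^\top C_{d^*}^{\rm res}\delta.$$
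Thus (3.1) holds in both cases. $\square$

The lemma also explains why Theorem 3.2 is confined to binary designs. If $d\in\mathcal D$ satisfies (P1), then (3.2) is an equality. If moreover $m_2>0$, taking $\tau\neq0$ and $\xi=-\varepsilon\tau$ with small $\varepsilon>0$ gives $\bar Q_d>Q^*$, so that (3.1) fails for the joint matrix.

**5. A functional involving both effects.** Part (c) concerns the comparison of treatment $a$ preceded by $b$ with treatment $a'$ preceded by $b'$. The criterion of [14] is
$$A(d)=\sum\operatorname{Var}_d(\hat\tau_a+\hat\delta_b-\hat\tau_{a'}-\hat\delta_{b'}),$$
summed over all quadruples with $a\ne b$, $a'\ne b'$, $a\ne a'$ and $b\ne b'$.

THEOREM 5.1. *For every $d\in\mathcal D$ we have $A(d)\ge A(d^*)$. The inequality is strict if $d$ is not binary.*

PROOF. The contrast belonging to a quadruple has coefficient vector $l=(x,y)$, where $x=e_a-e_{a'}$, $y=e_b-e_{b'}$ and $e_1,\dots,e_v$ are the unit vectors. Since $d$ is connected, $l=C_dw$ for some $w$, and the estimate of the contrast has variance $\sigma^2w^\top C_dw$. Expanding $(w-\theta)^\top C_d(w-\theta)\ge0$ shows that
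$$\operatorname{Var}_d(l^\top\hat\theta)/\sigma^2\ge2\,l^\top\theta-Q_d(\theta)\quad\text{for every }\theta,\tag{5.1}$$
with equality if $C_d\theta=l$.

By (2.7), $C_{d^*}$ sends $(\tau,\delta)$ to $\kappa(p\tau-\delta,\;c\delta-\tau)$. So $C_{d^*}\theta=l$ is solved by $\theta_l=(\tau_l,\delta_l)$, where
$$\tau_l=K(cx+y),\qquad\delta_l=K(x+py),\qquad K=\frac1{\kappa(pc-1)}>0.$$
Put $\xi_l=\tau_l+\delta_l=K\{(c+1)x+(p+1)y\}$.

The set of quadruples is invariant under relabeling, so $A(dg)=A(d)$ for all $g$. Apply (5.1) to $dg$ at $\theta_l$, sum over the quadruples, and average over $g$. Lemma 3.1 and the equality case of (5.1) for $d^*$ then give
$$\frac{A(d)-A(d^*)}{\sigma^2}\ge\sum_l\{Q^*(\theta_l)-\bar Q_d(\theta_l)\}\ge\frac{2}{p(v-1)}\Big\{m_1\sum_l|\xi_l|^2+m_2\sum_l\xi_l\cdot\tau_l\Big\}.\tag{5.2}$$
If $d$ is binary, the right side is zero and we are done. Otherwise $p\ge3$, and it is enough to show that $\sum_l\xi_l\cdot\tau_l>0$, which also forces $\sum_l|\xi_l|^2>0$.

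We have $|x|^2=|y|^2=2$ and $x\cdot y=-1_{\{b'=a\}}-1_{\{a'=b\}}$. Given $(a,b)$, there are $v-1$ admissible pairs $(a',b')$ with $b'=a$, and $(v-2)^2$ with $b'\ne a$. The proportion of quadruples with $b'=a$ is therefore
$$\rho=\frac{v-1}{(v-1)+(v-2)^2}\le\frac23.$$
By symmetry the same proportion have $a'=b$, so $x\cdot y$ has mean $-2\rho$. The mean of $\xi_l\cdot\tau_l$ is thus
$$2K^2\big[\,c\,\{(c+1)-\rho(p+1)\}+\{(p+1)-\rho(c+1)\}\,\big].$$
The first expression in braces is nonnegative, because $c+1=p-1/v\ge p-\frac13\ge\frac23(p+1)$ for $p\ge3$. The second is positive, because $c<p$ and $\rho<1$. $\square$

As noted in [14], the quadruples with $a=a'$, or those with $b=b'$, may be added to the sum defining $A$. Our proof covers this as well. The enlarged set is still invariant under relabeling, and each new term has $x=0$ or $y=0$, and hence $\xi_l\cdot\tau_l\ge0$.

## REFERENCES

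[1] Bose, M. and Dey, A. (2009). *Optimal Crossover Designs*. World Scientific, Singapore.

[2] Cheng, C.-S. and Wu, C.-F. (1980). Balanced repeated measurements designs. *Ann. Statist.* **8** 1272–1283.

[3] Hedayat, A. S. and Afsarinejad, K. (1978). Repeated measurements designs. II. *Ann. Statist.* **6** 619–628.

[4] Hedayat, A. S., Stufken, J. and Yang, M. (2006). Optimal and efficient crossover designs when subject effects are random. *J. Amer. Statist. Assoc.* **101** 1031–1038.

[5] Hedayat, A. S. and Yang, M. (2003). Universal optimality of balanced uniform crossover designs. *Ann. Statist.* **31** 978–983.

[6] Kiefer, J. (1975). Construction and optimality of generalized Youden designs. In *A Survey of Statistical Design and Linear Models* (J. N. Srivastava, ed.) 333–353. North-Holland, Amsterdam.

[7] Kunert, J. (1983). Optimal design and refinement of the linear model with applications to repeated measurements designs. *Ann. Statist.* **11** 247–257.

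[8] Kunert, J. (1984). Optimality of balanced uniform repeated measurements designs. *Ann. Statist.* **12** 1006–1017.

[9] Kunert, J. and Martin, R. J. (2000). On the determination of optimal designs for an interference model. *Ann. Statist.* **28** 1728–1742.

[10] Kushner, H. B. (1997). Optimal repeated measurements designs: The linear optimality equations. *Ann. Statist.* **25** 2328–2344.

[11] Kushner, H. B. (1998). Optimal and efficient repeated-measurements designs for uncorrelated observations. *J. Amer. Statist. Assoc.* **93** 1176–1187.

[12] Patterson, H. D. (1952). The construction of balanced designs for experiments involving sequences of treatments. *Biometrika* **39** 32–48.

[13] Pukelsheim, F. (1993). *Optimal Design of Experiments*. Wiley, New York.

[14] Shah, K. R., Bose, M. and Raghavarao, D. (2005). Universal optimality of Patterson's crossover designs. *Ann. Statist.* **33** 2854–2872. arXiv:math/0603083.

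[15] Shah, K. R. and Sinha, B. K. (2002). Universal optimality for the joint estimation of parameters. Unpublished manuscript, cited from [14].

[16] Williams, E. J. (1949). Experimental designs balanced for the estimation of residual effects of treatments. *Australian J. Sci. Research Ser. A* **2** 149–168.

[17] Yeh, C.-M. (1986). Conditions for universal optimality of block designs. *Biometrika* **73** 701–706.
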